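# The Third-Order Term of Joint Source-Channel Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the logarithmic term in the dispersion expansion of lossy joint source-channel coding, up to a bounded remainder. Suppose that a discrete memoryless source and channel both have positive dispersion, and that the capacity-achieving input is unique. Then the third-order penalty is $\frac12\log n+O(1)$, unless time-sharing between finite block codes attains Shannon's limit exactly, in which case the penalty is $O(1)$. Thus, unlike the dispersions, the third-order terms of the source and the channel do not in general add. The converse rests on a structure theorem showing that near-optimal codes are locally described by maps of bounded degree.

## I. Introduction

Suppose that $n$ samples of a discrete memoryless source $P$ are sent over $m=\lfloor\rho n\rfloor$ uses of a discrete memoryless channel $W$ of capacity $C$. The best asymptotic distortion $D^*$ solves $R(P,D^*)=\rho C$. Let $D_n$ be the smallest threshold that some code exceeds with probability at most $\varepsilon\in(0,1)$, and define $\theta_n$ by

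$$R(P,D_n)=\rho C-\sqrt{\frac{V_J}{n}}\,Q^{-1}(\varepsilon)-\frac{\theta_n}{n},\qquad V_J=V_S+\rho V_C. \tag{1}$$

Here $Q$ is the Gaussian tail function, and $V_S,V_C$ are the source and channel dispersions.

Wang, Ingber and Kochman [1] proved that $\theta_n=O(\log n)$, assuming that $R$ is smooth in the source distribution. Kostina and Verdú [2] gave explicit bounds. For a binary source over a binary symmetric channel, these leave $\theta_n$ between $O(1)$ and $\log n+\log\log n+O(1)$. The achievability side was sharpened by Li and Anantharam [3] and by Mahmood, Viswanathan and Du [4]. Mahmood [5] obtained the exact term $\frac12\log n$ for a Gaussian source over block erasure channels.

The two component problems are better understood. Tan [6] showed that lossy compression costs an extra $\frac12\log n+O(1)$ nats. A channel with positive reverse dispersion supplies an extra $\frac12\log n+O(1)$ nats [7], [8]. One might therefore expect $\theta_n=O(1)$.

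We show that this cancellation is exceptional. Call the source and channel *matched* if time-sharing between finite block codes attains expected distortion exactly $D^*$. If both dispersions are positive and the capacity-achieving input is unique, then

$$\theta_n=\begin{cases}O(1)&\text{if the pair is matched},\\ \tfrac12\log n+O(1)&\text{otherwise.}\end{cases} \tag{2}$$

No smoothness or uniqueness assumption on the source is needed.

The extra term has a simple explanation for digital schemes. The description length of the source ranges over about $\sqrt n$ values, and protecting that many message classes costs $\frac12\log n$ nats (cf. [9]). Uncoded transmission over a matched channel [10] avoids this cost. Our main contribution is the converse, which shows that no code avoids it for an unmatched pair. The achievability of $\frac12\log n$ combines the coding scheme of [3]–[5] with a ball estimate as in [6], and is included for completeness.

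Section II fixes the notation. Section III gives the structure theorem, and Section IV uses it to prove the main result. Section V treats two binary examples. The longer proofs are in the appendices.

## II. Notations

The alphabets $\mathcal S,\hat{\mathcal S},\mathcal X,\mathcal Y$ are finite, and $P$ has full support. The distortion $d$ is finite and nonnegative, has a zero in each row, and is averaged over a block. We assume $0<\rho C<R(P,0)$. As in [1], we assume that all capacity-achieving inputs have the same conditional information variance $V_C>0$.

It suffices to consider deterministic codes. We delete repeated rows of $W$ and unreachable outputs. If two columns of $d$ differ by a constant, we keep only the smaller one.

Logarithms are natural. The constants $c,L>0$ may change from line to line, and depend neither on $n$ nor on the code. We write $P_s$ for the type of $s$, $d_H$ for Hamming distance, and $s^{i\to a}$ for $s$ with its $i$th letter replaced by $a$. "W.h.p." means with probability $1-o(1)$. We often use the following consequence of the Berry–Esseen theorem.

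**(AC)** A sum of independent, uniformly bounded variables with total variance at least $cn$ lies in a given unit interval with probability at most $L/\sqrt n$.

**The channel.** Let $\Psi>0$ be the capacity-achieving output distribution, and put $B(x,z)=W(z|x)/\Psi(z)$. Then $D(W_x\|\Psi)\le C$ for all $x$. An input $\Phi$ achieves capacity exactly when $\Phi W=\Psi$ and equality holds on its support.

The channel is *singular* if each column of $W$ has only one nonzero value. It has *positive reverse dispersion* if $\mathbb E\,\mathrm{Var}[\log B(X,Y)\,|\,Y]>0$ for some capacity-achieving input.

**The source.** Let $-\lambda<0$ be the slope of $R(P,\cdot)$ at $D^*$, and let $q$ be the output distribution of an optimal test channel. Put

$$\jmath(a)=-\log\sum_{\hat a}q(\hat a)e^{-\lambda(d(a,\hat a)-D^*)},\qquad Z(\hat a)=\sum_aP(a)e^{\jmath(a)-\lambda(d(a,\hat a)-D^*)}.$$

The following facts are standard [11, Sec. 9.4], [6, Sec. II]. The test channel is $q(\hat a)e^{\jmath(a)-\lambda(d(a,\hat a)-D^*)}$, and $\mathbb E_P\jmath=\rho C$. Moreover $Z\le1$, with equality on the support of $q$. The source dispersion is $V_S=\mathrm{Var}_P\,\jmath$, which agrees with the definition in [1] in the smooth case.

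Call $\hat a$ *active* if $Z(\hat a)=1$. Define

$$A(a,\hat a)=\frac{e^{\jmath(a)-\lambda(d(a,\hat a)-D^*)}}{Z(\hat a)},\qquad K(a|\hat a)=P(a)A(a,\hat a).$$

The backward channel $K$ has positive entries and distinct rows.

**Definition.** The pair is *matched* if there are finitely many block codes, with source lengths $n_k\ge1$, channel lengths $m_k\ge0$ and expected distortions $\bar D_k$, and weights $\omega_k>0$, such that

$$\sum_k\omega_kn_k=1,\qquad\sum_k\omega_km_k=\rho,\qquad\sum_k\omega_kn_k\bar D_k=D^*. \tag{3}$$

The slope $\lambda$ is *resonant* if, for some choice of letters,

$$e^{-\lambda[d(a,\hat a)+d(b,\hat b)-d(a,\hat b)-d(b,\hat a)]}=\frac{W(z|x)W(z'|x')}{W(z|x')W(z'|x)}\ne1. \tag{4}$$

For given $d$ and $W$, only finitely many slopes are resonant. We also use the following condition.

**(U)** The capacity-achieving input is unique, *or* $q$ is the only distribution on active letters with $qK=P$.

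## III. The Local Structure of Near-Optimal Codes

Fix an encoder $f$, a decoder $g$ and a threshold $D=D^*+O(n^{-1/2})$. All estimates are uniform over such thresholds. For $s\in\mathcal S^n$ and $y\in\mathcal Y^m$, define

$$F=\sum_j\log B(f_j(s),y_j),\qquad G=\sum_i\log A(s_i,g_i(y)),$$

$$t=\sum_i\jmath(s_i)-\lambda n(D-D^*),\qquad\xi=m\|P_y-\Psi\|_2^2.$$

Then

$$G-t=\lambda n\big(D-d(s,g(y))\big)-\sum_i\log Z(g_i(y)), \tag{5}$$

so meeting the threshold forces $G\ge t$.

By Hoeffding's inequality we can fix $\gamma\in(0,\frac18]$ with $\mathbb E_{\Psi^m}e^{2\gamma\xi}\le L$. Let $\tilde\Psi$ be the distribution proportional to $\Psi^me^{2\gamma\xi}$. We compare the true law $\mathbb F$ with a backward law $\mathbb B$:

$$\mathbb F(s,y)=P^n(s)W^m(y|f(s)),\qquad\mathbb B(s,y)=\tilde\Psi(y)K^n(s|g(y)).$$

Their ratio is $e^{F-G-2\gamma\xi}$, up to constant factors.

**Regular pairs.** Let $\ell(y,y')$ be the logarithm of the size of a Hamming ball of radius $d_H(y,y')$. Call $(s,y)$ *regular* if $\mathbb F(s,y)>0$, $\|P_s-P\|_2\le n^{-1/3}$, and the following two conditions hold.

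1. For all $y',a,\hat a,\hat b$, the set $T=\{i:g_i(y)=\hat a,\ g_i(y')=\hat b\}$ satisfies
$$\big(\#\{i\in T:s_i=a\}-|T|K(a|\hat a)\big)^2\le|T|\big(\ell(y,y')+10\log n\big).$$
2. The same holds with $(s,y,g,K)$ replaced by $(y,s,f,W)$.

Since $\sum_{y'}e^{-\ell(y,y')}\le m+1$, Hoeffding's inequality shows that the first condition fails with $\mathbb B$-probability $O(n^{-19})$. The second fails with $\mathbb F$-probability $O(n^{-19})$.

**Cells.** A *cell* $E$ is the set of regular pairs with $d(s,g(y))\le D$ and prescribed values of

$$\alpha=\lfloor G-t\rfloor\ge0,\qquad\beta=\lfloor F-t\rfloor,\qquad r=\lfloor\xi\rfloor\ge0.$$

Its *weight* and *mass* are

$$w=n^{-1/2}e^{\beta-\alpha-2\gamma r},\qquad p=\sqrt n\,\mathbb F(E)\asymp nw\,\mathbb B(E). \tag{6}$$

The cell is *critical* if $\beta\le\frac12\log n+\gamma(r+1)$ and $w\ge n^{-10}$. In that case $w\le L$ and $\alpha,|\beta|,r=O(\log n)$.

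**Lemma 1.** The following hold uniformly over critical cells.

(a) Both $F$ and $G$ equal $mC+o(n)$. The word $g(y)$ has $O(\log n)$ inactive letters, and two different letters that each occur at least $cn$ times. Under $W^m(\cdot|f(s))$, the variance of $F(s,\cdot)$ is at least $cn$.

(b) Given $y$, the $K^n(\cdot|g(y))$-probability of $\{s:(s,y)\in E\}$ is at most $L/\sqrt n$. In particular, $p\le L\sqrt n\,w$.

(c) If $(s,y),(s,y')\in E$ and $d_H(y,y')\le vn$, then $d_H(g(y),g(y'))\le L(v^{3/4}n+\log n)$. The corresponding statement holds for $f$.

*Proof.* (a) The claims about $F$, $G$ and inactive letters follow from (5) and criticality. By regularity with $y'=y$, the type $\hat q$ of $g(y)$ satisfies

$$\hat qK=P+o(1),\qquad\sum_{\hat a}\hat q(\hat a)D(K(\cdot|\hat a)\|P)=\rho C+o(1).$$

No point mass satisfies both limiting equations. In the same way, the type of $f(s)$ is within $o(1)$ of a capacity-achieving input.

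(b) At least one of the two frequent letters has a nonconstant column of $d$. Apply (AC) to (5).

(c) For $\hat a\ne\hat b$, choose $a$ with $K(a|\hat a)\ne K(a|\hat b)$. Regularity of the two pairs, applied to the same set $T$, gives $|T|\le L(\ell(y,y')+\log n)$. Finally, $\ell(y,y')\le Lv^{3/4}n$. ∎

We aim to gain a further factor $n^{-1/2}$ in (b). In source coding, Tan [6] gains such a factor from a second linear statistic of $s$. Here the second statistic is $F$, which involves an arbitrary encoder, so we first need to describe the code.

A *local model* consists of the following data.

- A bipartite graph between source sites $i\le n$ and channel sites $j\le m$, with neighborhoods $N(\cdot)$.
- Sets $\Omega_j\subseteq\mathcal Y$.
- Maps $h_i:\prod_{j\sim i}\Omega_j\to\hat{\mathcal S}$, each depending on all of its arguments.
- Maps $\phi_j:\mathcal S^{N(j)}\to\{x:\operatorname{supp}W_x=\Omega_j\}$.

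A sequence of models is *sparse* if source degrees are at most a constant $M_0$, and every set of $vn$ channel sites meets at most $Lv^{3/4}n+o(n)$ edges.

Sparsity has two consequences at any fixed radius. The neighborhood of $o(n)$ sites contains $o(n)$ sites. Also, the limiting fraction of sites whose ball has more than $M$ vertices tends to zero as $M\to\infty$.

**Theorem 2 (Local structure).** Take a sequence of codes and critical cells with $p\ge n^{-5}$. Let $(S,Y)\sim\pi=\mathbb B(\cdot|E)$, and let $S'$ be a conditionally independent copy of $S$ given $Y$. One can assign to each $s$ a local model $\mathsf M^s$, with $\phi^s(s)=f(s)$, such that w.h.p.:

1. $\mathsf M^S$ is sparse;
2. $h^S(Y)$ and $g(Y)$ differ in $o(n)$ places;
3. $\mathsf M^S$ and $\mathsf M^{S'}$ differ at $o(n)$ sites.

A digital code corresponds to a graph with no edges, and uncoded transmission to a perfect matching. The proof is in Appendix A. It derives noise stability of the decoder from Lemma 1(c), and then applies Bayes' rule to two source words that share an output word.

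## IV. Main Result: The Third-Order Term

**Theorem 3.** Fix $\varepsilon\in(0,1)$. Under the standing assumptions of Section II,

$$-L\le\theta_n\le\tfrac12\log n+L \tag{7}$$

for all large $n$. Moreover:

(a) $\theta_n=O(1)$ if the pair is matched, or if $V_S=0$ and the channel has positive reverse dispersion.

(b) $\theta_n=\frac12\log n+O(1)$ if $V_S>0$, (U) holds, and the pair is not matched.

(c) Without assuming (U), $\theta_n=\frac12\log n+O(1)$ if $V_S>0$ and $\lambda$ is not resonant, or if the channel is singular.

*Remark 1.* Parts (a) and (b) give (2). Uniqueness of the capacity-achieving input is also assumed in [2].

*Remark 2.* In two degenerate situations we prove only (7). The first is an unmatched pair with $V_S>0$, a resonant slope, and both alternatives of (U) failing. The second is an unmatched pair with $V_S=0$ whose channel is not singular but has zero reverse dispersion.

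The converse depends on the following consequence of Theorem 2.

**Lemma 4 (Cell bound).** Let $V_S>0$. Suppose that $\lambda$ is not resonant, or that (U) holds and the pair is not matched. Then every critical cell satisfies $p\le L\sqrt w$.

*Proof sketch.* The local model predicts how changing one source letter changes the distortion and $F-G$. Both quantities are confined to bounded intervals in a cell. A cell can therefore be heavy only if all predicted changes lie on one line. When $V_S>0$, this forces the model to attain Shannon's limit, and its pieces can be reassembled into finite codes. Appendix B gives the full proof.

We also need two routine estimates, proved in Appendix C.

**Lemma 5.** If $\|P_s-P\|_2\le n^{-1/3}$, then

$$q^n\{\hat s:d(s,\hat s)\le D\}\ge c\,n^{-1/2}\exp\{-t(s)-Ln\|P_s-P\|_2^2\}.$$

**Lemma 6.** For every channel input word and every $u=O(n^{2/3})$,

$$\mathbb P[F-\gamma\xi>mC+u]\le Q\big(u/\sqrt{mV_C}\big)+L/\sqrt n.$$

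*Proof of Theorem 3.* Since $\rho C>0$, some row of $d$ is nonconstant on the support of $q$. The distortion of the test channel proportional to $q(\hat a)e^{-\lambda'd(a,\hat a)}$ therefore has nonzero derivative at $\lambda'=\lambda$. These test channels give a smooth upper bound on $R(P,\cdot)$ that is tight at $D^*$. Together with convexity, this yields

$$R(P,D)=\rho C-\lambda(D-D^*)+O((D-D^*)^2).$$

It thus suffices to compare the optimal excess-distortion probability with

$$\varepsilon_\theta(D)=Q\left(\frac{\lambda n(D-D^*)-\theta}{\sqrt{nV_J}}\right),\qquad\theta\in\{0,\tfrac12\log n\}.$$

An upper bound $\varepsilon_\theta(D)+L/\sqrt n$ gives $\theta_n\le\theta+O(1)$. A lower bound $\varepsilon_\theta(D)-L/\sqrt n$ gives $\theta_n\ge\theta-O(1)$.

**Achievability, general case.** Draw independent pairs $(\hat S_k,X_k)\sim q^n\times\Phi^m$ for $k\ge1$, where $\Phi$ achieves capacity. The encoder finds the first index $k^*$ with $d(S,\hat S_{k^*})\le D$ and sends $X_{k^*}$.

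Let $F_k$ be the information density of $X_k$ with the output. The decoder maximizes $e^{F_k}/k$. An unsent word satisfies $\mathbb E[e^{F_k}|Y]=1$, so the conditional error probability is at most

$$\sum_{k\ne k^*}\mathbb P\big[e^{F_k}\ge k\,e^{F_{k^*}}/k^*\big]\le k^*e^{-F_{k^*}}.$$

Discard the source words not covered by Lemma 5, which have probability $O(1/n)$. Put $M=\lceil\sqrt n\,e^{t(S)}\rceil$. By Lemma 5 and Jensen's inequality, $\log\lceil k^*/M\rceil$ has bounded mean. The error probability is therefore at most

$$\mathbb E\min\{1,e^{t(S)+\theta+\Delta-F_{k^*}}\}+O(1/n), \tag{8}$$

where $\theta=\frac12\log n$, $\Delta\ge0$, $\mathbb E\Delta\le L$, and $F_{k^*}$ is independent of $(S,\Delta)$.

For a unit exponential variable $\mathsf E$, we have $\min\{1,e^u\}=\mathbb P[u+\mathsf E\ge0]$. By Berry–Esseen, replacing $F_{k^*}$ by a Gaussian of mean $mC$ and variance $mV_C$ costs $O(n^{-1/2})$. Deleting $\Delta+\mathsf E$ then costs the same, and so does replacing $t(S)$ by a Gaussian. Hence (8) is at most $\varepsilon_\theta(D)+L/\sqrt n$.

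**Achievability, $V_S=0$.** Now $M$ is deterministic. Choose $\Phi$ with positive reverse dispersion, and let the decoder maximize $e^{F_k}/\lceil k/M\rceil^2$.

Outside an exponentially unlikely set of outputs $y$, the information density has posterior variance at least $cn$. As in [7], changing measure to the posterior and applying (AC) gives $\mathbb P[F_k\ge u\,|\,y]\le Le^{-u}/\sqrt n$ for an unsent word. The union bound is then $Le^{t-F_{k^*}}\lceil k^*/M\rceil^2$. This gives (8) with $\theta=0$.

**Achievability, matched case.** For the $k$th code in (3), put $G_0=\sum_i\jmath(S_i)-\lambda n_k(d(S,\hat S)-D^*)$. Since $Z\le1$, we have $\mathbb Ee^{G_0-F}\le1$, and so $\mathbb EG_0\le\mathbb EF\le m_kC$.

By (3), the weighted sums of the two outer terms are equal. Thus $F=G_0$ almost surely, and every input used has $D(W_x\|\Psi)=C$. The everywhere positive measure $P^{n_k}\Psi^{m_k}e^{G_0}$ has mass at most one, and has mass one on the support of the true law. Consequently

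$$F=G_0=G\ \text{ everywhere},\qquad Y\sim\Psi^{m_k}. \tag{9}$$

In particular, each channel input has a capacity-achieving law, and $\mathbb E[F|S]=m_kC$. So $\lambda n_k(d-D^*)=\sum_i\jmath(S_i)-F$ has variance $n_kV_S+m_kV_C$. (For symbol-by-symbol codes this dispersion calculation appears in [2].)

Concatenate $\lfloor\omega_kn\rfloor$ copies of each code. This leaves $O(1)$ source letters unsent, and Berry–Esseen gives the bound $\varepsilon_0(D)+L/\sqrt n$.

**Converse.** On the event $\{d\le D,\ F-\gamma\xi\le t+\theta\}$ we have $\mathbb F\le L\sqrt n\,\mathbb B$. Irregular pairs and cells with $w<n^{-10}$ therefore contribute $O(n^{-9})$ to its probability. Hence

$$\mathbb F[d\le D]\le\mathbb F[F-\gamma\xi>t+\theta]+n^{-1/2}\sum p+O(n^{-9}),$$

where the sum runs over critical cells with $\beta\le\theta+\gamma(r+1)$.

By Lemma 6 and Berry–Esseen for $t(S)$, the first term is at most $1-\varepsilon_\theta(D)+L/\sqrt n$. It remains to show that $\sum p\le L$. Summing geometric series in $\alpha,\beta,r$ gives

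$$\sum w\le Le^\theta/\sqrt n,\qquad\sum\sqrt w\le L.$$

For $\theta=0$, apply Lemma 1(b). This proves the lower bound in (7).

For $\theta=\frac12\log n$ and $V_S>0$, apply Lemma 4. This includes singular channels, which have no resonant slope.

Finally, let the channel be singular and $V_S=0$. Then $t$ is constant, and $F$ is a linear function of $P_y$, nonconstant because $V_C>0$. By Stirling's formula and Pinsker's inequality, an output type with $\xi=O(\log n)$ has $\tilde\Psi$-probability at most $Lm^{-(|\mathcal Y|-1)/2}e^{-\xi/4}$.

Along a suitable lattice direction, each line contains $O(1)$ types with a given value of $\lfloor F-t\rfloor$. Summing over lines, the outputs that occur in a cell have probability at most $L/\sqrt n$. By Lemma 1(b), $\mathbb B(E)\le L/n$. Thus $p\le Lw$, which suffices for $\theta=\frac12\log n$. ∎

## V. Two Binary Examples

**Corollary 7.** Consider a binary source with Hamming distortion over a binary symmetric channel with crossover probability in $(0,\frac12)$, and let $0<\rho C<H(P)$. Then $\theta_n=O(1)$ if the source is uniform, and $\theta_n=\frac12\log n+O(1)$ otherwise.

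*Proof.* Here $\jmath=-\log P$ up to a constant, so $V_S=0$ exactly when $P$ is uniform. The channel has positive reverse dispersion and a unique optimal input. It remains to show that matching forces $P$ to be uniform.

Take a code satisfying (9). Since $W$ and $K$ are invertible, its channel input is uniform and its reproduction has the full-support law $q^{n_k}$. If $f(s)=f(s')$, then $G(s,\cdot)=G(s',\cdot)$, which forces $s=s'$. An injective image of the source is therefore uniform, and so is the source. ∎

Matched pairs with $V_S>0$ do exist. Take a binary channel with positive entries that is close to the Z-channel with $W(0|1)=\frac12$. Let $P$ be its capacity-achieving input, let $\rho=1$, and let $d(a,\hat a)=\log[B(a,a)/B(a,\hat a)]$.

Then $W$ is the optimal test channel at slope $\lambda=1$, so uncoded transmission attains $D^*$. Also $\jmath(a)=\log B(a,a)-D^*$. This is nonconstant, because $B(0,0)$ and $B(1,1)$ are close to $\frac54$ and $\frac52$. Both cases of (2) therefore occur.

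## Appendix A. Proof of the Structure Theorem

Write $\mu_s=W^m(\cdot|f(s))$, $E_s=\{y:(s,y)\in E\}$ and $X=f(S)$. By (6), $\pi\le n^L\mathbb F$ and $\pi\le n^L\mathbb B$. This has three consequences.

- An event of superpolynomially small probability under either law is negligible under $\pi$.
- W.h.p. $\mu_S(E_S)\ge n^{-L}$.
- The conditional laws satisfy
$$\mathbb E\,D(\pi_{Y|S}\|\mu_S)+\mathbb E\,D\big(\pi_{S|Y}\|K^n(\cdot|g(Y))\big)=O(\log n). \tag{A.1}$$

For exceptional $s$, the maps constructed below are taken to be constant.

### A. Approximation by functions of few coordinates

This step is a junta theorem in the spirit of [12], proved by the decision-tree method of [13].

Let $U$ have a product law whose factors have all nonzero atoms at least $c$. Obtain $U'$ by resampling each coordinate with probability $v\le\frac12$. For a $\{0,1\}$-valued function $\chi$, let $\chi=\sum_T\chi_T$ be its orthogonal (Efron–Stein) decomposition. We use the following form of the Majority Is Stablest theorem.

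*[14, Theorem 4.4] There are $k$ and $\eta>0$, depending only on $c$ and $v$, with the following property. If $\sum_{T\ni j,\,|T|\le k}\|\chi_T\|_2^2\le\eta$ for all $j$, then $\mathbb E\chi(U)\chi(U')$ exceeds by at most $v$ its value for a half-line of the same mean under $(1-v)$-correlated Gaussians.*

Two independent Gaussians can be joined by $O(v^{-1/2})$ rotations, each with correlation at least $1-v$. By a union bound, such a $\chi$ therefore satisfies

$$\mathbb P[\chi(U)\ne\chi(U')]\ge c\sqrt v\,\mathrm{Var}\,\chi-2v.$$

For a general $\chi$, query a coordinate that violates the hypothesis, and repeat on the restricted function. Each query raises the expectation of $\sum_T2^{-|T|}\|\chi_T\|_2^2\in[0,1]$ by at least $2^{-k}\eta$. The expected depth of the tree is thus at most $2^k/\eta$. Restriction does not increase the average of $\mathbb P[\chi(U)\ne\chi(U')]$.

Truncating the tree at depth $2^k/(\eta v)$ gives a set $J$, of size bounded in terms of $v$, with

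$$\mathbb E\,\mathrm{Var}[\chi|U_J]\le Lv^{-1/2}\,\mathbb P[\chi(U)\ne\chi(U')]+L\sqrt v. \tag{A.2}$$

Now fix $s$ with $\mu_s(E_s)\ge n^{-L}$, and let $U\sim\mu_s$. Define $\tilde g(u)$ as the value of $g$ at a point of $E_s$ nearest to $u$. By the bounded-differences inequality, $U$ is w.h.p. within distance $n^{2/3}$ of $E_s$. So for any coupling of two $\mu_s$-samples with $\mathbb Ed_H(U,U')\le vn$, Lemma 1(c) gives

$$\mathbb E\,d_H(\tilde g(U),\tilde g(U'))\le Lv^{3/4}n+o(n). \tag{A.3}$$

Apply (A.2) to the indicators of the events $\tilde g_i=\hat a$. For fixed $v$, each $\tilde g_i$ is then approximated by a function of at most $M(v)$ coordinates. The error probability, averaged over $i$, is at most $Lv^{1/4}+o(1)$. We call these the *coarse* approximations.

Make their coordinate sets increasing along $v=\frac12,\frac14,\dots$. Stop at some $v_n\to0$ for which the sets have size at most $\log n$. Only $o(n)$ coordinates lie in more than $n^{1/4}$ of the final sets. By (A.3), these coordinates can be resampled, and hence fixed to suitable values, at an additional error $o(1)$. We delete them from all the sets.

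Let $\bar N(i)$ be the resulting final sets, and $\bar g_i$ the best approximations on them. Their average error is $o(1)$.

These error bounds transfer to $\pi$. Suppose that each coordinate affects at most $n^{1/4}$ outputs of a map $h$, and that $\mathbb Ed_H(\tilde g(U),h(U))\le\delta n$. Consider the points within distance $n^{2/3}$ of $E_s$ at which the error is at most $3\delta n$. They have measure at least $\frac12$, so all $y$ outside a superpolynomially small set are within $n^{2/3}$ of one of them. For such $y\in E_s$, Lemma 1(c) gives

$$d_H(g(y),h(y))\le3\delta n+o(n). \tag{A.4}$$

### B. A uniform bound on the degree

Let $I$ be an independent, uniformly chosen set of $\lfloor n^{1/4}\rfloor$ source sites. W.h.p. the blocks $\bar N(i)$, $i\in I$, are disjoint.

Let $S^*$ be a conditionally independent copy of $S$ given $(I,Y,S_{I^c})$. We mark the objects attached to $S^*$ with a star. Let $\mu$ be the law of $Y$ given $(I,S,S^*)$, and put

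$$\nu(y)\propto\mu_S(y)\prod_{i\in I}K(S_i^*|\bar g_i(y)).$$

By (A.1) and the chain rule, the law of $S_I^*$ given $(I,S,Y)$ has mean divergence $O(\log n)$ from $\prod_{i\in I}K(\cdot|g_i(Y))$. By (A.4), replacing $g$ by $\bar g$ adds $o(|I|)$. A second use of (A.1) and the chain rule gives

$$\mathbb E\,D(\mu\|\nu)=o(|I|). \tag{A.5}$$

Under $\nu$, the blocks are independent of each other and of the remaining coordinates. The law $\nu_i$ of block $i$ has density between $c$ and $L$ with respect to $\mu_S$. From now on, $i$ is uniform in $I$.

Fix $v$, and let $T$ be the coarse set of $i$ for $S^*$. Expand (A.5) by the chain rule, taking the coordinates outside the blocks first and then the blocks in random order. With probability at least $1/(M(v)+1)$, block $i$ comes after all other blocks that meet $T$.

By convexity and Pinsker's inequality, $Y_{\bar N(i)}$ therefore has law $\nu_i$ under $\mu$ and is independent of $Y_{T\setminus\bar N(i)}$, up to $o(1)$ in mean total variation.

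The letter $\bar g_i(Y)$ agrees with the coarse approximation for $S^*$, except with probability $Lv^{1/4}+o(1)$. Fixing the independent part $Y_{T\setminus\bar N(i)}$ at its best value preserves this bound. Now let $v\to0$. We obtain a function $\psi$ of the coordinates in $J=\bar N(i)\cap\bar N^*(i)$ such that w.h.p.

$$\bar g_i(Y)=\bar g_i^*(Y)=\psi(Y_J).$$

The words $S$ and $S^*$ are exchangeable. So the $\mu$-law of $Y_J$ is w.h.p. within $o(1)$ of both distributions

$$p_1(y_J)\propto W(y_J|X_J)K(S_i^*|\psi(y_J)),\qquad p_2(y_J)\propto W(y_J|X_J^*)K(S_i|\psi(y_J)).$$

Since $K$ is positive, $W(\cdot|X_J)$ and $W(\cdot|X_J^*)$ have Bhattacharyya coefficient at least $c$. As the rows of $W$ are distinct, $X_J$ and $X_J^*$ differ in at most a constant number $M_1$ of places.

Furthermore, $p_1/p_2\to1$ in probability. The ratio $K(S_i^*|\bar g_i)/K(S_i|\bar g_i)$ takes values in a fixed finite set. Under $\mu_S$, it therefore agrees with a function of those $M_1$ coordinates, except with probability $o(1)$.

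Being close to a function of $M_1$ coordinates of $\bar N(i)$ is a property of $(S,i,S_i^*)$ alone. Given $(S,i)$, the law of $S_i^*$ is on average within $o(1)$ of a law with all atoms at least $c$. So w.h.p. the property holds with every letter $b$ in place of $S_i^*$.

These ratios together determine the row of $K$, and hence $\bar g_i$. We obtain functions $h_i^s$ of at most $M_0=|\mathcal S|M_1$ coordinates of $\bar N(i)$, with average error $o(1)$ under $\mu_s$. Claim 2 of the theorem follows from (A.4).

Let $\Omega_j$ be the support of $W(\cdot|f_j(s))$, and join $i$ to the coordinates on which $h_i^s$ actually depends. Resampling a set of channel sites changes each adjacent $h_i^s$ with probability at least $c$. Sparsity now follows from (A.3). This proves claim 1.

### C. Agreement of the two models

Let $X'=f(S')$, and now let $\mu$ be the law of $Y$ given $(S,S')$. Exactly as for (A.5), $\mu$ has mean divergence $o(n)$ from each of

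$$\nu(y)\propto\mu_S(y)\prod_iK(S_i'|h_i^S(y)),\qquad\nu'(y)\propto\mu_{S'}(y)\prod_iK(S_i|h_i^{S'}(y)).$$

Work in the union of the two graphs, which is sparse. For a channel site $j$, let $J$ be the set of channel sites within distance 2 of it. Fix $M$. The sites $j$ whose radius-8 ball has at most $M$ vertices split into boundedly many classes, within each of which the radius-4 balls are disjoint.

In one class, the variables $Y_J$ are conditionally independent under $\nu$, given all other coordinates. By the chain rule, for all but $o(n)$ of these $j$, the $\mu$-law of $Y_J$ is within $o(1)$ of a mixture of the conditional laws under $\nu$.

Every such mixture gives each pattern in $\prod_{j'\in J}\Omega^S_{j'}$ probability at least $c(M)$. It also has the same conditional law of $Y_j$ given $Y_{J\setminus j}$ as $\nu$ does. The same statements hold for $\nu'$.

We compare the two descriptions and let $M\to\infty$ slowly. W.h.p. the following hold at all but $o(n)$ sites.

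- The supports agree: $\Omega_j^S=\Omega_j^{S'}$.
- The maps agree: $h_i^S=h_i^{S'}$. Indeed, both predict $g_i(Y)$, and every local pattern has probability at least $c(M)$.
- The single-site conditional laws of $\nu$ and $\nu'$ agree exactly, since for fixed $M$ they range over a finite set.

Given $s$, call an input $x$ *compatible* with $\sigma\in\mathcal S^{N(j)}$ if $W_x$ has support $\Omega^s_j$ and

$$\frac{W(y_j|x)}{W(y_j|f_j(s))}\prod_{i\sim j}\frac{K(s_i|h_i^s(y))}{K(\sigma_i|h_i^s(y))} \tag{A.6}$$

does not depend on $y_j$, for $y\in\prod_{j'}\Omega^s_{j'}$. There is at most one compatible input. If every $\sigma$ has one, define $\phi_j^s(\sigma)$ to be that input. Otherwise call $j$ *incomplete* and set $\phi_j^s\equiv f_j(s)$. In both cases $\phi^s(s)=f(s)$.

The third item above says that, relative to $S'$, the input $X_j$ is compatible with $S_{N(j)}$ for all but $o(n)$ sites $j$.

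Suppose that $S'$ has $\delta n$ incomplete sites, for some fixed $\delta>0$. Linearly many of them have bounded, disjoint neighborhoods. Choose for each a pattern with no compatible input. A sample of $K^n(\cdot|g(Y))$ shows linearly many of these patterns, except with exponentially small probability. The law of the triple is at most $n^L\pi(s'|y)\mathbb B(s,y)$, so the same is true of $S$. Hence w.h.p. only $o(n)$ sites are incomplete.

Finally, multiplying (A.6) for the passage from $S'$ to $S$ by (A.6) for the passage from $S$ to $\sigma$ shows that $\phi_j^S=\phi_j^{S'}$ at all but $o(n)$ sites. This proves claim 3. ∎

## Appendix B. Proof of the Cell Bound

Suppose that $p/\sqrt w\to\infty$ along a sequence of codes and critical cells. Then eventually $p\ge n^{-5}$, so Theorem 2 applies. We show that $\lambda$ is resonant, and that under (U) the pair is matched.

### A. Frequent moves are collinear

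A *move* is a tuple $(a,b,\hat a,\mathbf x,\mathbf x',\mathbf z)$, where $\mathbf x,\mathbf x'$ are input words and $\mathbf z$ is an output word, of a common length at most $M_0$. There are finitely many moves.

In a local model, site $i$ *offers* this move at $(s,y)$ if

$$y_{N(i)}=\mathbf z,\qquad h_i(y)=\hat a,\qquad\phi(s^{i\to a})_{N(i)}=\mathbf x,\qquad\phi(s^{i\to b})_{N(i)}=\mathbf x'.$$

The *vector* of the move is the predicted change in total distortion and in $F-G$:

$$\left(d(b,\hat a)-d(a,\hat a),\ \ \log\frac{W(\mathbf z|\mathbf x')}{W(\mathbf z|\mathbf x)}-\log\frac{A(b,\hat a)}{A(a,\hat a)}\right).$$

**Lemma 8.** If two moves have linearly independent vectors, then w.h.p. at least one of them is offered at only $o(n)$ sites of $\mathsf M^S$ at $(S,Y)$.

*Proof.* Otherwise, along a subsequence, both moves are offered at $cn$ or more sites with probability at least $c$. Index the moves by $k=1,2$.

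*Step 1: a grid of source words.* We use random chains, as in Lubell's proof of Sperner's theorem [15]. Label the source sites independently and uniformly by $0,1,2$. In a given model, let $I_k$ consist of the sites labeled $k$ for which every source site at distance 2 is labeled $0$. By sparsity, we can fix the labels so that, with probability at least $c$, each move $k$ is offered at $cn$ or more sites of $I_k$.

Work under the law $\pi(s'|y)\mathbb B(s,y)$, and use the model $\mathsf M^{s'}$. Let $\Gamma_k$ be the set of sites in $I_k$ that offer move $k$ and have $g_i(y)=\hat a_k$ and $s_i\in\{a_k,b_k\}$. Whether these sites offer the move does not depend on the letters of $s$ in $I_1\cup I_2$.

Condition on $s',y,\Gamma_1,\Gamma_2$ and the letters outside $\Gamma_1\cup\Gamma_2$. The letters on each $\Gamma_k$ are then i.i.d. binary. Generate them by ordering $\Gamma_k$ uniformly at random and placing $b_k$ on an initial segment of binomial length. Given the orderings, the two lengths index a two-dimensional grid of source words.

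Call the sites of $\Gamma_k$ that carry a given letter a *pool*. To each pool associate a set $T$ that depends on $s$ alone. It consists of the sites of $I_k$, in the model $\mathsf M^s$, that carry this letter and would offer move $k$ if $y_{N(i)}=\mathbf z_k$. Under $\mu_s$, these events are independent and have a common probability $\varpi>0$.

Call a grid word $s$ *good* if all of the following hold, with fixed $o(n)$ bounds.

- $(s,y)\in E$, and the conclusions of Theorem 2 hold.
- Both segment lengths are within $o(n)$ of their means.
- Each pool has size at least $cn$ and equal to $\varpi|T|+o(n)$.

By Theorem 2 and Hoeffding's inequality, good words have total probability at least $c\,\mathbb B(E)$.

*Step 2: nearby good words.* Let $\tau_0$ be at least a large constant. Consider two good words in one grid, at $\ell_1$-distance $\tau\ge\tau_0$. By (5), their total distortions differ by at most $1/\lambda$. By linear independence, the predicted change in $F-G$ then has absolute value at least $c\tau$.

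Name the two words $s$ and $s^+$ so that the predicted change from $s$ to $s^+$ is at most $-c\tau$, and call $s$ *special*.

The good words that are not special lie within distance $\tau_0$ of one another. Each has conditional probability at most $L/n$. Their total probability is therefore at most $L\tau_0^2/n$.

*Step 3: sites where the models disagree.* To bound the special words, fix a displacement in the grid, of length $\tau=o(n)$, with predicted change at most $-c\tau$. There are $O(\tau)$ displacements of each length.

Call a changed site *faulty* if $\mathsf M^s$ or $\mathsf M^{s^+}$ differs from $\mathsf M^{s'}$ within distance 2 of it. Given either endpoint, the changed sites are drawn uniformly without replacement from its pools. If that endpoint is good, its model makes only $o(n)$ sites faulty. The probabilities of the two endpoints differ by a factor at most $L^\tau$.

Fix a small $\delta>0$. Pairs of good words with more than $\delta\tau$ faulty sites thus have probability at most $L^\tau o(1)^{\delta\tau/2}\,\mathbb B(E)$. Summed over all displacements, this is $o(\mathbb B(E))$.

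*Step 4: the remaining pairs.* On the neighborhoods of the nonfaulty changed sites, both $f(s)$ and $f(s^+)$ are as predicted. Let $\Sigma$ be the sum of

$$\log\frac{W(y_j|f_j(s^+))}{W(y_j|f_j(s))}$$

over all other channel sites. The change in $G$ is exactly as predicted. The actual change in $F-G$ is at least $-2$, since both pairs lie in $E$. Hence

$$\Sigma\ge c\tau-L\delta\tau-2\ge c\tau/2.$$

We bound the probability of this event under $\pi(s'|y)\mathbb F(s,y)$. Fix $s$, the ordered list of changed sites, and the set of its faulty entries. This determines $s^+$. By Lemma 1(c), we need only consider lists with $d_H(f(s),f(s^+))=o(n)$. Under $\mu_s$, three events must occur.

1. Each nonfaulty site, which must lie in its set $T$, sees the pattern $\mathbf z_k$. This has probability $\prod\varpi$.
2. $\Sigma\ge c\tau/2$. This is independent of the first event, and has probability at most $e^{-c\tau/2}$ because $\mathbb Ee^\Sigma\le1$.
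3. $F(s,y)$ lies in the unit interval prescribed by the cell. The first two events involve only $o(n)$ coordinates. So by Lemma 1(a) and (AC), this has conditional probability at most $L/\sqrt n$.

For a good word, the probability of drawing a given list is at most $\prod(1+o(1))/(\varpi|T|)$, whatever $s'$ is.

Now sum over lists. Each nonfaulty entry contributes a factor $1+o(1)$, and each faulty entry a factor at most $L$. There are $\sum_{l\le\delta\tau}\binom\tau l$ choices for the positions of the faulty entries. For small $\delta$, the total is at most $Ln^{-1/2}e^{-c\tau/4}$.

*Conclusion.* Summing over displacements and using (6), we obtain

$$cp\le L\tau_0^2w+o(p)+Le^{-c\tau_0}.$$

Taking $\tau_0$ to be a large multiple of $1+\log^+(1/w)$ gives $p\le L\sqrt w$. This is a contradiction. ∎

### B. The limiting model

Root the graph of $\mathsf M^S$ at a uniformly chosen site. Record the ball around the root, together with its maps and the letters of $S$ and $Y$. By sparsity, these empirical distributions are tight at every radius.

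Choose deterministic triples $(s',y,s)$ having all the high-probability properties used here, and pass to a subsequence along which the distributions converge. The limit, in the sense of [16], is a random rooted locally finite model carrying a configuration $(\sigma,y)$. By sparsity, a local property that holds almost surely at the root holds almost surely at every site.

The limit has two conditional descriptions.

**(T1)** Given the model and $\sigma$, the $y_j$ are independent with laws $W(\cdot|\phi_j(\sigma))$.

**(T2)** Given the model and $y$, the $\sigma_i$ are independent with laws $K(\cdot|h_i(y))$.

To verify these, count the local patterns at roots whose balls of twice the radius have bounded size, and apply the bounded-differences inequality. For (T1), use $\mathsf M^s$ under $\mathbb F$ given $s$. For (T2), use $\mathsf M^{s'}$ under $\pi(s'|y)\mathbb B(s,y)$ given $(s',y)$. In both cases linear deviations are exponentially unlikely. By Theorem 2, the two counts differ by $o(n)$.

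All probabilities in the limit are henceforth conditional on the model. Write the conditional law of $\sigma_i$, given the other source letters, as $P(a)e^{u_i(a)}$. By (T1), (T2) and Bayes' rule,

$$A(a,h_i(y))\ \propto\ e^{u_i(a)}\prod_{j\sim i}W\big(y_j|\phi_j(\sigma^{i\to a})\big)\quad\text{as a function of }a. \tag{B.1}$$

The second coordinate of a move offered at $i$ is therefore $u_i(a)-u_i(b)$.

By Lemma 1(a), the letter $h_i(y)$ at the root takes at least two values with positive overall probability. So some move with nonzero first coordinate is offered with positive probability. By Lemma 8, there is a deterministic $\kappa$ such that, almost surely,

$$u_i(\cdot)=\kappa\,d(\cdot,h_i(y))+\text{const}.$$

Suppose that $\kappa\ne0$. The function $u_i$ does not depend on $y$, and no two columns of $d$ differ by a constant. By (T1), each $h_i$ is then constant, and the graph has no edges. Equation (B.1) now gives

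$$\jmath=(\kappa+\lambda)\,d(\cdot,\hat a)+\text{const}$$

for two different letters $\hat a$. Since $V_S>0$, we have $\kappa+\lambda\ne0$. The two columns then differ by a constant, which is impossible.

Hence $\kappa=0$, and **the $\sigma_i$ are i.i.d. with law $P$.**

The graph has an edge with positive probability, since otherwise (B.1) would give $K(\cdot|\hat a)=P$ for two letters. At an edge $ij$, change $y_j$ so that $h_i$ changes, and compare the two instances of (B.1). This gives (4). So **$\lambda$ is resonant.**

Next apply the finite encoder $\phi^s$ to a fresh word $\tilde S\sim P^n$, obtaining inputs $\tilde X$ and outputs $\tilde Y$. This system has the same local limit. By (T2) and Lemma 1(a),

$$I(\tilde S;\tilde Y)\ge\sum_iI(\tilde S_i;h_i(\tilde Y))=G(s,y)+o(n)=mC+o(n).$$

On the other hand,

$$I(\tilde S;\tilde Y)=\sum_j\mathbb E\,D(W_{\tilde X_j}\|\Psi)-D(P_{\tilde Y}\|\Psi^m).$$

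It follows that every input used in the limit has $D(W_x\|\Psi)=C$, and that the last divergence is $o(n)$. By superadditivity of divergence over disjoint balls, **the $y_j$ are i.i.d. with law $\Psi$** in the limit. In particular $\Omega_j=\mathcal Y$. By Lemma 1(a), all values of the $h_i$ are active.

Bayes' rule now gives two symmetric identities:

$$\frac{\prod_{j\sim i}B(\phi_j(\sigma),y_j)}{A(\sigma_i,h_i(y))}\ \text{ does not depend on }\sigma_i, \tag{B.2}$$

$$\frac{\prod_{i\sim j}A(\sigma_i,h_i(y))}{B(\phi_j(\sigma),y_j)}\ \text{ does not depend on }y_j. \tag{B.3}$$

### C. Construction of finite codes

Assume (U). Label each edge by the kernel

$$\Xi_{ij}(a,z)=\frac{\mathbb P[\sigma_i=a,\ y_j=z]}{P(a)\Psi(z)}.$$

We claim that

$$A(\sigma_i,h_i(y))=\prod_{j\sim i}\Xi_{ij}(\sigma_i,y_j),\qquad B(\phi_j(\sigma),y_j)=\prod_{i\sim j}\Xi_{ij}(\sigma_i,y_j). \tag{B.4}$$

Suppose that the capacity-achieving input $\Phi$ is unique. The proof under the other alternative of (U) is the same, with $(\sigma,\phi,W,\Phi)$ and $(y,h,K,q)$ interchanged.

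The rows of $W$ on the support of $\Phi$ are linearly independent, since otherwise $\Phi$ could be perturbed. Each $x_j=\phi_j(\sigma)$ has law $\Phi$, and the outputs $y_j$ are independent. Hence the $x_j$ are independent.

Fix an output letter $z_0$, and let $\Lambda_j=\big(\log[B(x_j,z)/B(x_j,z_0)]\big)_{z}$. This vector determines $x_j$. By (B.2), its change when $\sigma_i$ changes does not depend on the other source letters. So

$$\Lambda_j=\text{const}+\sum_{i\sim j}\eta_{ij}(\sigma_i)$$

for some vector-valued functions $\eta_{ij}$.

Fix $i$. For each $j\sim i$, the values of the summands of $\Lambda_j$ generate a finitely generated free abelian group. The joint generating function of $(\Lambda_j)_{j\sim i}$ is therefore a Laurent polynomial, with one set of variables for each $j$.

Since the $x_j$ are independent, this polynomial is a product of polynomials in the separate sets of variables. Since the source letters are independent, the generating function of $(\eta_{ij}(\sigma_i))_{j\sim i}$ divides it. By unique factorization, the divisor is also such a product. Thus all the variables $\eta_{ij}(\sigma_i)$ are mutually independent.

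Given $\sigma_i$, the inputs $x_j$ with $j\sim i$ are then independent, and so are their outputs. By (T2), this is the first formula in (B.4).

Substituting it into (B.3) gives the second formula up to a factor $\zeta_j$, which depends only on $(\eta_{ij}(\sigma_i))_{i\sim j}$. By (B.2), $\prod_{j\sim i}\zeta_j$ does not depend on $\sigma_i$. The $\eta_{ij}(\sigma_i)$ are independent and so can be varied one at a time. Hence each $\zeta_j$ is constant, and averaging over $\sigma$ shows that it equals one. This proves (B.4).

Call a site, together with its map and its edge labels, a *star*. A source star is determined by $h_i$, so there are finitely many source stars and finitely many labels. By (B.4), no label is identically one. Every edge thus has $I(\sigma_i;y_j)\ge c$. Since $\sum_{i\sim j}I(\sigma_i;y_j)\le\log|\mathcal Y|$, there are also finitely many channel stars.

Normalize the limiting numbers of stars by $n$. The source frequencies sum to $1$, and the channel frequencies sum to $\rho$. By sparsity, counting the edges of each label from their two ends gives homogeneous linear equations for these frequencies, with integer coefficients. The frequency vector is therefore a positive combination $\sum_k\omega_k\mathbf v_k$ of nonzero, nonnegative integer solutions.

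For each $\mathbf v_k$, take the indicated numbers of stars and join half-edges with equal labels. Parallel edges cause no difficulty, because (B.4) holds for all arguments. The result is a finite code, with lengths $(n_k,m_k)$, for which $F=G$ identically. We have $n_k\ge1$, since an isolated channel star would have $W_x=\Psi$, contrary to $D(W_x\|\Psi)=C>0$.

This code uses only active reproduction letters, and only inputs with $D(W_x\|\Psi)=C$. Taking expectations in $F=G$ gives

$$m_kC=n_k\rho C-\lambda n_k(\bar D_k-D^*).$$

Summing with the weights $\omega_k$ gives (3). So **the pair is matched**, and Lemma 4 is proved. ∎

## Appendix C. Two Gaussian Estimates

*Proof of Lemma 5.* Put $\delta=\sqrt n\|P_s-P\|_2\le n^{1/6}$. Draw $\hat S$ from the optimal test channel with input $s$, and let $\Sigma=nd(s,\hat S)$. The density of $q^n$ with respect to this law is $e^{-t(s)+\lambda(\Sigma-nD)}$. Also $|\mathbb E\Sigma-nD|\le L(1+\delta)\sqrt n$.

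Choose $a$, and $\hat a,\hat b$ in the support of $q$, with $d(a,\hat a)\ne d(a,\hat b)$. Reveal all of $\hat S$ except the choice between $\hat a$ and $\hat b$ at positions where $s_i=a$. With probability at least $\frac12$, at least $cn$ choices remain and the conditional mean of $\Sigma$ is within $L\sqrt n$ of $\mathbb E\Sigma$.

Some value of the remaining binomial variable, within $L(1+\delta)\sqrt n$ of its mean, then puts $\Sigma$ in $[nD-L,nD]$. By Stirling's formula, this value has probability at least $cn^{-1/2}e^{-L\delta^2}$. ∎

*Proof of Lemma 6.* The penalty $\gamma\xi$ plays the role of the net of output distributions in [8]. Let $\Phi$ be the input type, and put $e=\Phi W-\Psi$. By convexity,

$$F-\gamma\xi\le\tilde F:=F-\gamma m\big(2\langle e,P_Y-\Psi\rangle-\|e\|_2^2\big).$$

The variable $\tilde F$ is a sum of independent bounded terms. Its mean is $mC-\kappa$, where

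$$\kappa=m\Big(C-\sum_x\Phi(x)D(W_x\|\Psi)\Big)+\gamma m\|e\|_2^2\ge0.$$

The capacity-achieving inputs form a polytope. By Hoffman's bound [17], the distance to a nonempty polytope is at most a constant times the violation of its defining linear constraints. Thus $\Phi$ is within $L\sqrt{\kappa/m}$ of this polytope. The standard deviation $\varsigma$ of $\tilde F$ therefore satisfies $|\varsigma-\sqrt{mV_C}|\le L\sqrt\kappa$.

If $\kappa\ge cm$, Chebyshev's inequality gives the claim. Otherwise, for small $c$, we have $\varsigma\ge\frac12\sqrt{mV_C}$. With $b=u/\sqrt{mV_C}$,

$$\frac{u+\kappa}{\varsigma}\ge b+\frac{\kappa-L|b|\sqrt\kappa}{\varsigma}\ge b-\frac{Lb^2}{\sqrt n}.$$

Since $b=o(\sqrt n)$, we have $Q(b-Lb^2/\sqrt n)\le Q(b)+L/\sqrt n$. The Berry–Esseen theorem completes the proof. ∎

## References

[1] D. Wang, A. Ingber and Y. Kochman, "The dispersion of joint source-channel coding," arXiv:1109.6310, 2011.

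[2] V. Kostina and S. Verdú, "Lossy joint source-channel coding in the finite blocklength regime," *IEEE Trans. Inf. Theory*, 2013.

[3] C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," arXiv:1812.03616.

[4] A. Mahmood, H. Viswanathan and J. Du, "Lossy joint source-channel coding over unknown channels," arXiv:2606.07933, 2026.

[5] A. Mahmood, "Joint source-channel coding of Gaussian sources over block erasure channels: Nonasymptotic bounds and channel-uniform normal approximations," arXiv:2609.38725, 2026.

[6] V. Y. F. Tan, "Third-order asymptotics for fixed-length lossy compression of discrete memoryless sources," arXiv:2611.13573, 2026.

[7] Y. Polyanskiy, *Channel Coding: Non-Asymptotic Fundamental Limits*, Ph.D. thesis, Princeton University, 2010.

[8] M. Tomamichel and V. Y. F. Tan, "A tight upper bound for the third-order asymptotics for most discrete memoryless channels," *IEEE Trans. Inf. Theory*, 2013.

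[9] Y. Y. Shkel, V. Y. F. Tan and S. C. Draper, "Unequal message protection: Asymptotic and non-asymptotic tradeoffs," arXiv:1405.0891.

[10] M. Gastpar, B. Rimoldi and M. Vetterli, "To code, or not to code: Lossy source-channel communication revisited," *IEEE Trans. Inf. Theory*, 2003.

[11] R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.

[12] J. Bourgain, "On the distribution of the Fourier spectrum of Boolean functions," *Israel J. Math.*, 2002.

[13] C. Jones, "A noisy-influence regularity lemma for Boolean functions," preprint, 2016.

[14] E. Mossel, R. O'Donnell and K. Oleszkiewicz, "Noise stability of functions with low influences: Invariance and optimality," *Ann. of Math.*, vol. 171, pp. 295–341, 2010.

[15] D. Lubell, "A short proof of Sperner's lemma," *J. Combin. Theory*, 1966.

[16] I. Benjamini and O. Schramm, "Recurrence of distributional limits of finite planar graphs," *Electron. J. Probab.*, 2001.

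[17] A. J. Hoffman, "On approximate solutions of systems of linear inequalities," *J. Res. Nat. Bur. Standards*, 1952.
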